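# Cut-Bounded Entailments in Separation Logic with Inductive Definitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Echenim, Iosif and Peltier proved that *safe* entailments are 2EXPTIME-complete. Safety requires every rule to allocate exactly one cell, and the rules of the consequent to be connected and restricted in their use of disequations. We remove every condition on the antecedent. On the consequent, we replace progress and connectivity by one decidable condition, *cut-boundedness*. The resulting entailment problem is 4EXPTIME-complete. A subclass that is strictly more expressive than the safe class remains 2EXPTIME-complete. Finally, among consequents with restricted disequations, the cut-bounded ones form the largest decidable class closed under adding states, tags and fields to the rules.

## 1. Introduction

Entailment φ ⊨ ψ between symbolic heaps with inductive predicates is undecidable in general [1]. The best previous results for general classes of rules are the following.

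- Iosif, Rogalewicz and Šimáček [14] proved decidability for *PCE* rules. Such a rule allocates exactly one cell (progress), this cell points to the cells allocated by its recursive calls (connectivity), and all existential variables are eventually allocated (establishment). The problem is in 2EXPTIME [15] and is 2EXPTIME-hard [9].
- Echenim, Iosif and Peltier replaced establishment by a restriction on equational atoms [10]. They then proved 2EXPTIME-completeness for *safe* entailments [11], which require progress on both sides, but connectivity and restrictedness only on the right. Their proof is a reduction to the established case, for which they give the time bound $2^{2^{O(w^8\log n)}}$ in the size $n$ and width $w$.
- Progress and connectivity alone do not give decidability [12].

Later work rewrites some rule sets into PCE form [3], or adds guarded connectives [15], dynamic modalities [16] or overlaid structures [5] on top of PCE rules. We do not treat these additional connectives. For graph grammars, where generated vertices cannot alias, inclusion is decidable for tree-verifiable grammars [7]. To our knowledge, the safe class has remained the most general class of symbolic-heap rules in this line of work. Its authors suggest that virtually any further relaxation leads to undecidability.

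We show that decidability extends much further, and we determine where it stops. The results are Theorems A–C in Section 2.

**Sources of ideas.** Passing to generic models comes from [10, 11]. Our sketches descend from the abstractions of partial unfoldings in [10, 15], and our summaries from [4]. Uncrossing minimum cuts is a classical technique [13]. Cut-boundedness is analogous to the rank-decreasing property of transductions [2], and its obstruction is analogous to self-embedding [8]. The lower bound follows the general scheme of [9].

## 2. Definitions and results

### Syntax and semantics

A *term* is a variable or a constant. *Pure atoms* are $t=t'$ and $t\ne t'$. *Spatial atoms* are predicate atoms $p(\bar t)$ and points-to atoms $t\mapsto_a(t_1,\dots,t_k)$. The latter has *address* $t$, *fields* $t_i$, and a *tag* $a$ that determines $k$.

A *rule* is $p(\bar x)\Leftarrow A_1*\dots*A_m$, where $m\ge0$, the $A_i$ are atoms and the parameters $\bar x$ are distinct. Its other variables are existential. A *formula* θ is a finite set of rules with a nullary start predicate, also written θ, that occurs in no body. An instance (φ, ψ) has size $n$. Its *width* $w\ge2$ bounds the number of constants and the length of each rule.

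This covers the syntax of [11]. Free variables become constants, the pattern of empty fields of a record becomes its tag, and the disjuncts of a formula in disjunctive normal form become start rules. The width grows by a constant factor and the size by at most $2^{O(w)}$, which affects none of our bounds.

A *store* $s$ maps the constants into an infinite set of locations. Its values form the set $N$ of *named* locations. A *cell* is a points-to atom over locations. A *heap* is a finite set of cells with distinct addresses, and these addresses are *allocated*.

A valuation of a rule that extends $s$ and satisfies the pure atoms yields a *ground rule* $\alpha\leftarrow\beta_1,\dots,\beta_j$, formed by the head and the spatial atoms. A *derivation* is a finite ordered tree labelled by spatial atoms over locations. Cells are leaves. Every predicate node carries a rule and a valuation, whose ground rule has the node's label as head and its children's labels as body.

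It is a derivation *of $h$ from θ* if its root is θ and its cells, counted with multiplicity, are those of the heap $h$. We write $(s,h)\models\theta$ if such a derivation exists. This is the usual semantics. As usual, φ ⊨ ψ means that every model of φ is a model of ψ.

### Disequations

The formula ψ is *restricted* if, in every derivation of a heap from ψ, each disequation has a named side or two allocated sides.

The instance (φ, ψ) is *tame* if the following holds for every model $(s,h)$ of φ and every derivation of $h$ from ψ: whenever a disequation compares two unnamed locations occurring in $h$, both are allocated.

There are two basic cases.

- If ψ is restricted, then (φ, ψ) is tame for **every** φ. Safe consequents are restricted.
- If φ is established, then (φ, ψ) is tame for **every** ψ, since all unnamed locations in its models are allocated.

### Cuts

Let $t$ be a derivation of $h$, and let $g\subseteq h$. The *boundary* $\partial g$ is the set of allocated locations ℓ such that the cell at ℓ and some cell with field ℓ lie on different sides of the partition $(g,h\setminus g)$.

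Let $\mathrm{cut}_t(g)$ be the least number of edges of $t$ whose deletion separates the cells of $g$ from those of $h\setminus g$. Put
$$f_\psi(k)=\sup\{\mathrm{cut}_t(g) : |\partial g|\le k\},$$
where the supremum ranges over all stores, all derivations $t$ of heaps from ψ, and all subheaps $g$. We call ψ **cut-bounded** if $f_\psi(k)$ is finite for all $k$.

For example, two lists grown in lockstep by $p(x,y)\Leftarrow x\mapsto(x')*y\mapsto(y')*p(x',y')$ are not cut-bounded.

**Theorem A.** *Entailment for tame instances with a cut-bounded consequent is 4EXPTIME-complete. Given any integer $K>\max(w,f_\psi(2w))$, it can be decided in time $2^{(nK^w)^{O(K)}}$.*

By the time hierarchy theorem, this class does not reduce to safe or PCE entailment, even in exponential time.

### A syntactic subclass

Call a term of a rule *rigid* if it is a constant or a parameter in a rigid position. The *rigid positions* form the largest set of argument positions of predicates at which only rigid terms occur in rule bodies. This is the fv-profile of [11]. Rigid terms always denote named locations, so ψ is restricted if each disequation has a rigid side.

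Two points-to atoms *touch* if the address of either one is a field of the other. We call ψ **linked** if every non-start rule ρ that contains a spatial atom satisfies two conditions.

1. It contains a points-to atom, and its points-to atoms form a connected graph under touching.
2. Let $q(\bar t)$ occur in ρ, and let ρ′ be a rule for $q$ that contains a spatial atom. Rename the existential variables of ρ′ apart and substitute $\bar t$ for its parameters. Then some points-to atom of ρ′ touches one of ρ, or has a rigid term of ρ as its address.

Linkedness can be checked in polynomial time. It allows empty base cases, several cells per rule, and pointers in either direction. All safe and PCE consequents are linked.

**Theorem B.** *Entailment for tame instances with a linked consequent is 2EXPTIME-complete. Some linked, restricted consequents are equivalent to no safe or PCE consequent. Safe and PCE entailments can be decided in time*
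$$2^{2^{O(w\log n+w^2\log w)}},$$
*and for safe consequents this bound holds with arbitrary antecedents.*

By [12], tameness cannot be omitted from Theorems A and B.

### Maximality

A formula ψ′ *refines* ψ if its predicates and tags can be mapped to those of ψ, start to start, so that each rule of ψ′ becomes a rule of ψ after erasing surplus trailing arguments and fields, and possibly some equations. If nothing is erased, ψ′ is an *annotation* of ψ.

A derivation from ψ′ projects to a derivation from ψ with the same tree, addresses and disequations, and with a subset of the pointers. Hence $f_{\psi'}\le f_\psi$, and refinement preserves restrictedness.

Call ψ *garbage-free* if, in every derivation of a heap from ψ, all cells are reachable by pointers from the values of the constants and of the variables of the root rule.

**Theorem C.** *Cut-boundedness is decidable in exponential time. Fix a restricted formula ψ, and consider the problem of deciding φ ⊨ ψ′ for an arbitrary φ and a refinement ψ′ of ψ.*

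1. *If ψ is cut-bounded, the problem is in 2EXPTIME.*
2. *Otherwise it is undecidable. If ψ is also garbage-free, it is undecidable already for annotations ψ′.*

Thus the cut-bounded restricted formulas form the largest refinement-closed class of restricted consequents for which entailment from arbitrary antecedents is decidable.

## 3. Generic derivations

Up to renaming locations there are at most $w^w$ stores, and we treat each separately. Fix $s$ and replace the constants by their values. From now on, a *permutation* is a permutation of the locations that fixes $N$ pointwise.

A *rule tree* is a finite tree of rules in which each predicate atom of a body has one child, a rule for that predicate. Rename the variables of different nodes apart. Let ∼ be the equivalence on the variables and $N$ generated by the equations and by parameter passing.

The tree is *consistent* if no class contains two named locations, both sides of a disequation, or the addresses of two points-to atoms. A consistent rule tree for θ has a *generic derivation*, unique up to permutation, in which distinct classes receive distinct locations. Its heap is a *generic model*. We use the following immediate fact repeatedly.

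> **(G)** Every derivation of a heap has a consistent rule tree. It is the image of the corresponding generic derivation under a map γ that fixes $N$ and is injective on allocated locations.

A system of rules is *plain* if it has no pure atoms and the arguments of each predicate atom are distinct variables. Consider a derivation in a plain system from $q(\bar\ell)$, where $\bar\ell$ consists of distinct unnamed locations. The values of its existential variables are the *introduced* locations. The derivation is *fresh* if these values are unnamed, outside $\bar\ell$, and pairwise distinct throughout the tree.

**Lemma 1.** *From θ and $s$ one can compute, in time $(n2^{w^2})^{O(w)}$, a plain system $G$ with $n2^{O(w^2)}$ predicates and at most $w$ variables and $w$ atoms per rule. Its fresh derivations from the start predicate correspond to the generic derivations from θ. Corresponding derivations have the same tree, the same cells, and the same unnamed values of variables at each node.*

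*Here $w$ need only bound the number of constants and, for each rule, the number of variables and the length of its head and spatial part.*

*Proof.* Consider a consistent rule tree with root predicate $p(\bar x)$. Its *summary* records three things about the terms in $\bar x\cup N$: which are equivalent, which are equivalent to an address, and which pairs are equivalent to the two sides of a disequation. There are $2^{O(w^2)}$ summaries.

A subtree meets the rest of a rule tree only in its parameters and $N$. So the root rule and the summaries of consistent immediate subtrees determine whether a tree is consistent and, if it is, its summary.

The predicates of $G$ are triples $(p,\sigma,e)$. Here σ is a summary, and $e$ is an equivalence on $\bar x\cup N$ that contains the equivalence of σ and identifies no two named locations. The parameters of the triple are the $e$-classes without a named location.

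Take a rule for $p$, and summaries $\sigma_i$ for its predicate atoms $p_i(\bar t_i)$ that consistently produce σ. Let ≈ be the equivalence on the rule's variables and $N$ generated by $e$, the rule's equations and the equivalences of the $\sigma_i$. Since $e$ contains the equivalence of σ, the restriction of ≈ to $\bar x\cup N$ is $e$. Let $e_i$ be the equivalence that ≈ induces, through $\bar t_i$, on the parameters of $p_i$ and $N$.

Form a rule of $G$ as follows. Delete the pure atoms. Replace each ≈-class by one term, namely its named location if it has one and a variable otherwise. Use the predicates $(p,\sigma,e)$ and $(p_i,\sigma_i,e_i)$. Finally, merge all triples for θ into one start predicate.

A rule tree for θ can be decorated in this way exactly when it is consistent: the summaries are forced bottom-up, and the relations $e$ top-down. By top-down induction, ≈ at each node is the restriction of ∼. A ∼-class without a named location occupies a connected set of nodes. In $G$ it is therefore an existential variable at the topmost of these nodes and a parameter at the others. Thus fresh derivations are exactly the generic ones. The time bound counts the choices of a rule, of $e$, and of at most $w$ summaries. ∎

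Call φ *saturated* if every existential variable $z$ of a rule comes either with an equation $z=c$ for some constant $c$, or with the disequations $z\ne c$ for all constants $c$. Case splitting makes any formula saturated, using at most $(w+1)^w$ copies of each rule. This preserves models, and hence tameness. It also preserves the bounds in Lemma 1.

**Lemma 2.** *Let (φ, ψ) be tame and φ saturated. Then φ ⊨ ψ if and only if, for every store, every generic model of φ satisfies ψ.*

*Proof.* Necessity is clear. By (G), any model of φ has the form $\gamma(h)$ with $h$ generic. By saturation, γ maps unnamed locations to unnamed locations.

Take a derivation $t$ of $h$ from ψ. Redefine γ on the unnamed locations of $t$ that do not occur in $h$, sending them injectively to new locations. We claim that $\gamma(t)$ is a derivation of $\gamma(h)$.

Equations are preserved. So is every disequation with a named side or with a side that does not occur in $h$. By tameness, any other disequation compares two allocated locations, and γ is injective on these. ∎

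## 4. The decision procedure

Saturate φ, and let $G$ be its plain system. Let $K>\max(w,f_\psi(2w))$. We construct a tree automaton that accepts a rule tree of $G$ exactly when its generic model satisfies ψ.

### Sketches

A *clause* is $\alpha\leftarrow B$, where α is a spatial atom over locations and $B$ is a finite multiset of such atoms. A *sketch* is a finite multiset of clauses. Its *size* is its number of atom occurrences, and $\mathrm{loc}(S)$ denotes the set of locations in the sketch $S$. We identify a multiset $g$ of cells with the sketch $\{c\leftarrow\emptyset:c\in g\}$, and write $+$ for multiset union.

Write $S\vdash T$ if there is a finite forest labelled by atoms, with one tree for each clause $\alpha\leftarrow B$ of $T$, such that:

- this tree has root α, and some of its leaves are declared *open*, their labels forming $B$;
- every non-open node, together with its children, is justified by a ground rule of ψ or by a clause of $S$;
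- each clause occurrence of $S$ is used exactly once in the forest.

The relation ⊢ is invariant under permutations. It is additive: $S\vdash T$ and $S'\vdash T'$ imply $S+S'\vdash T+T'$. It is transitive, by substituting trees for the nodes justified by their clauses. Finally,
$$(s,h)\models\psi\iff h\vdash\{\psi\leftarrow\emptyset\}.$$

Let $t$ be a derivation of $h$ from ψ, and let $X$ be a set of its nodes. Write $\delta(X)$ for the number of edges with exactly one end in $X$. The sketch $\mathrm{sk}(X)$ has one clause for each connected component of $X$. The head is the label of the component's top node. The body lists the labels of the nodes outside $X$ whose parent is in the component. The size of $\mathrm{sk}(X)$ is at most $\delta(X)+1$.

Suppose $X_1,\dots,X_m$ are disjoint subsets of $X$, and $g_0$ is the set of cells in $X\setminus\bigcup_iX_i$. Contracting each component of each $X_i$ to its top node shows that
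$$g_0+\mathrm{sk}(X_1)+\dots+\mathrm{sk}(X_m)\vdash\mathrm{sk}(X).\tag{1}$$

For $g\subseteq h$, a *$g$-set* is a set of nodes whose cells are exactly those of $g$. The minimum of δ over $g$-sets is $\mathrm{cut}_t(g)$. Let $X_g$ be a $g$-set that attains this minimum and, subject to that, has the fewest nodes.

**Lemma 3.** *If $g\subseteq g'$ then $X_g\subseteq X_{g'}$. If $g\cap g'=\emptyset$ then $X_g\cap X_{g'}=\emptyset$.*

*Proof.* Put $X=X_g$ and $Y=X_{g'}$. Checking each edge gives
$$\delta(X\cap Y)+\delta(X\cup Y)\le\delta(X)+\delta(Y),$$
$$\delta(X\setminus Y)+\delta(Y\setminus X)\le\delta(X)+\delta(Y).$$
If $g\subseteq g'$, then $X\cap Y$ is a $g$-set and $X\cup Y$ is a $g'$-set. Hence $\delta(X\cap Y)\le\delta(X)$, and minimality gives $X\cap Y=X$.

If $g$ and $g'$ are disjoint, then $X\setminus Y$ is a $g$-set and $Y\setminus X$ is a $g'$-set. The same argument gives $X\setminus Y=X$. ∎

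### The automaton

An *item* is a triple $(q(\bar\ell),J,S)$, where:

- $q$ is a predicate of $G$, and $\bar\ell$ consists of distinct unnamed locations;
- $S$ is a sketch of size at most $K$;
- $J\subseteq\mathrm{loc}(S)\setminus(N\cup\bar\ell)$.

The set $J$ marks the locations of $S$ that may have been introduced at or below the current node. The *states* are the orbits of items under permutations.

Take a rule of $G$ and give its variables distinct unnamed values. Let $Z$ be the set of values of its existential variables. Write the ground rule as $q(\bar\ell)\leftarrow g_0,q_1(\bar\ell_1),\dots,q_m(\bar\ell_m)$, where $g_0$ lists its cells. On this rule, the automaton has a transition from the orbits of the items $(q_i(\bar\ell_i),J_i,S_i)$ to the orbit of $(q(\bar\ell),J,S)$ whenever:

- **(T1)** the sets $\bar\ell,Z,J_1,\dots,J_m$ are pairwise disjoint;
- **(T2)** $g_0+S_1+\dots+S_m\vdash S$;
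- **(T3)** $(Z\cup J_1\cup\dots\cup J_m)\cap\mathrm{loc}(S)\subseteq J$.

The accepting state is $(\varphi,\emptyset,\{\psi\leftarrow\emptyset\})$.

**Lemma 4.** *A rule tree of $G$ with root φ is accepted if and only if its generic model $h$ satisfies ψ.*

*Proof.* (⇒) We prove the following by induction. If a run on a rule tree ends in the orbit of $(q(\bar\ell),J,S)$, then the tree has a fresh derivation from $q(\bar\ell)$ whose cells $g$ and introduced locations $I$ satisfy
$$g\vdash S,\qquad I\cap\mathrm{loc}(S)\subseteq J.$$

This statement is invariant under permutations, so we may use the items that witness the last transition. Induction gives derivations for the children, with cells $g_i$ and introduced sets $I_i$.

For each $i$, apply a permutation that fixes $\bar\ell_i\cup\mathrm{loc}(S_i)$ and moves $I_i\setminus\mathrm{loc}(S_i)$ to new locations. Choose these outside everything mentioned in the transition, and disjoint for different $i$. We still have $g_i\vdash S_i$, and each element of $I_i$ is now new or in $J_i$.

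By (T1), the derivations combine into a fresh one, with $I=Z\cup\bigcup_iI_i$. Additivity, transitivity and (T2) give $g\vdash S$. Condition (T3) gives $I\cap\mathrm{loc}(S)\subseteq J$. At the accepting state we obtain $h\vdash\{\psi\leftarrow\emptyset\}$.

(⇐) Fix a fresh derivation of $h$ in $G$ with the given rule tree, and a derivation $t$ of $h$ from ψ. Let $u$ be a node of the former, labelled $q(\bar\ell)$. Let $g_u$ be the set of cells below $u$, and $I_u$ the set of locations introduced at or below $u$.

Freshness gives $\partial g_u\subseteq\bar\ell\cup N$, so $\mathrm{cut}_t(g_u)\le f_\psi(2w)<K$. Put $X_u=X_{g_u}$, except that at the root $X_u$ consists of all nodes of $t$. Assign to $u$ the item
$$\bigl(q(\bar\ell),\ I_u\cap\mathrm{loc}(S_u),\ S_u\bigr),\qquad S_u=\mathrm{sk}(X_u).$$

Conditions (T1) and (T3) follow from freshness and the definition of $I_u$. By Lemma 3, the sets assigned to the predicate children of $u$ are disjoint subsets of $X_u$. So (1) gives (T2). This is an accepting run. ∎

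### Running time

An item mentions $O(Kw)$ locations, so it can be permuted into a fixed pool of that size. There are at most $n\cdot O(Kw)^w$ atoms of the instance over this pool. Since $K>w$, the number of states is $Q=(nK^w)^{O(K)}$. Similarly, there are $(nK^w)^{O(Kw)}$ candidate transitions up to permutation.

To test $S\vdash T$, it suffices to use the locations in $N\cup\mathrm{loc}(S)\cup\mathrm{loc}(T)$ and $w$ spare ones. Indeed, traverse a witnessing forest top-down. At each ground rule, rename the other locations injectively into the spare ones, extending the renaming already chosen for its head. Roots, open leaves and clauses of $S$ are unaffected.

Over this finite pool, a least fixed point computes all facts $S'\vdash\{\alpha\leftarrow B\}$, where $S'\subseteq S$ and $B$ is part of a body of $T$. Each inference distributes $O(Kw)$ objects among at most $K$ children. One last distribution of $S$ among the clauses of $T$ decides $S\vdash T$. The automaton can thus be built in time $(nK^w)^{O(Kw)}$.

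The bottom-up subset construction decides whether all rule trees of $G$ with root φ are accepted. It takes time $2^{O(wQ)}$ times a polynomial in the size of the automaton. By Lemmas 2 and 4, repeating this for every store decides φ ⊨ ψ in time $2^{(nK^w)^{O(K)}}$. This is the time bound of Theorem A.

## 5. Proof of Theorem B

Let ψ be linked, let $t$ derive $h$ from ψ, and let $|\partial g|\le k$. Mark the root, and mark every predicate node that has a cell child with address in $\partial g\cup N$. At most $k+w+1$ nodes are marked. Delete all edges at marked nodes.

If two touching cells lie on different sides of $(g,h\setminus g)$, one of their addresses is in $\partial g$. By condition 1, the cell children of an unmarked node therefore lie on one side. By condition 2, two adjacent unmarked nodes that both have cell children have them on the same side. A non-root predicate node without cell children is a leaf. So the deletion separates the two sides, and
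$$f_\psi(k)\le(w+1)(k+w+1).$$
Section 4 with $K=O(w^2)$ gives membership in 2EXPTIME. Hardness holds already for PCE entailments between atoms [9].

Now let ψ be safe, or progressing and connected. Each non-root predicate node has exactly one cell child. Unless the node's parent is the root, the address of this cell is named or is a field of the parent's cell. It therefore suffices to delete the edges at the root, and the edge above each node whose cell has its address in $\partial g\cup N$. Thus $f_\psi(k)\le k+2w$, and $K=4w+1$ gives the stated time bound.

In a model of such a consequent, at most $2w$ cells have no incoming pointer. On the other hand, the rules
$$\mathit{up}(x)\Leftarrow y\mapsto(x),\qquad \mathit{up}(x)\Leftarrow y\mapsto(x)*\mathit{up}(y)*\mathit{up}(y)$$
are linked and restricted. They generate binary trees with parent pointers only, which have arbitrarily many cells without incoming pointers. ∎

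## 6. Deciding cut-boundedness

By (G), passing from a derivation to the generic one preserves the tree and cannot enlarge a boundary. So $f_\psi$ is determined by generic derivations. Fix a store, and now let $G$ be the plain system of **ψ**. Discard the predicates that occur in no derivation from the start predicate.

A *pump* is a fresh partial derivation $P$ from some $q(\bar\ell)$ with exactly one unexpanded predicate leaf, labelled $q(\bar\ell')$. It is *split* if its locations can be coloured red, blue and grey so that:

1. $\ell_i$ and $\ell'_i$ have the same colour for every $i$;
2. every cell has a red or blue address, which we call the colour of the cell;
3. no red cell has a blue field, and no blue cell has a red field;
4. there are cells of both colours.

Choose a partial derivation $D$ from the start predicate with one unexpanded leaf $q$, and a complete derivation $E$ from $q$. Let $t_m$ be the fresh derivation with rule tree $DP^mE$.

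By condition 1, the colourings of the copies of $P$ in $t_m$ agree on shared locations. In particular, every positive power of a split pump is split.

**Lemma 5.** *If some store has a split pump, then ψ is not cut-bounded. Otherwise $f_\psi(k)\le c(k+1)$ for a computable $c=2^{n2^{O(w^2)}}$.*

*Proof.* Given a split pump, let $g$ consist of the red cells of the copies of $P$ in $t_m$. Every pointer between $g$ and the other cells starts or ends at a cell of $D$ or $E$. So $|\partial g|$ is bounded independently of $m$. Each copy contains a tree path from a red cell to a blue cell, and these paths are edge-disjoint. Hence $\mathrm{cut}_{t_m}(g)\ge m$.

Now suppose there is no split pump. Take a fresh derivation of a heap $h$, and $g\subseteq h$ with $|\partial g|\le k$. Colour an allocated location outside $\partial g$ red if its cell is in $g$, and blue otherwise. Colour all other locations grey. Call the at most $k$ cells with address in $\partial g$ *special*.

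The *type* of a predicate node consists of its predicate and the colours of its arguments. There are at most $M=n2^{O(w^2)}$ types. The part of the tree between two nested nodes of equal type is a pump. If it has no special cell, it satisfies conditions 1–3, so condition 4 fails. Hence:

> (∗) If the part between two nested nodes of equal type has no special cell, all its cells lie on one side.

First, a complete subtree with at most $j$ types and no special cell can be separated by deleting at most $(2w+1)^j$ edges. To see this, choose a lowest node $u$ with the type of the subtree's root, and delete the at most $w+1$ edges at $u$. The part above $u$ is handled by (∗). The at most $w$ subtrees below $u$ have at most $j-1$ types. Induction gives the total
$$w+1+w(2w+1)^{j-1}\le(2w+1)^j.$$

Next, group the predicate nodes that have a special cell below them according to the set of special cells below them. Any two of these sets are nested or disjoint, so there are at most $2k$ groups. Each group is a vertical path.

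On each path, start at the top node and go to the lowest node $u$ of the path with the same type. Delete the edges at $u$, and repeat from the next node of the path. This isolates at most $M$ nodes per path, including its last node, and so isolates all special cells.

Each remaining component is a single node, a part covered by (∗), or a complete subtree without special cells. Each isolated predicate node leaves at most $w$ such subtrees. If there is a special cell, the total number of deleted edges is therefore at most $2kM(2w+1)^{M+1}$. If there is none, it is at most $(2w+1)^M$. Take $c=2M(2w+1)^{M+1}$. ∎

The existence of a split pump is decidable in exponential time. For each store and each colouring of $N$, list the colourings of the variables of each rule that satisfy conditions 2 and 3. In a fresh derivation, unnamed locations are shared between nodes only through parameters. Coloured derivations are therefore exactly the trees of coloured rules whose argument colours match.

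A least fixed point computes, for each type, the sets of cell colours that occur in its complete derivations. A second one does the same for each pair of types and derivations with one unexpanded leaf. A split pump exists exactly when some pair of equal types admits both colours.

This proves the first assertion of Theorem C. By Lemma 5, a doubly exponential $K$ works in Section 4 for every cut-bounded consequent. This gives the 4EXPTIME upper bound in Theorem A.

For refinements ψ′ of a fixed cut-bounded ψ, we have $f_{\psi'}(k)\le f_\psi(k)=O(k)$. So $K=O(w)$ works, which proves Theorem C(1).

## 7. Proof of Theorem C(2)

Let ψ be restricted and not cut-bounded. Fix a store $s$, a split pump $P$, and $D$, $E$, $t_m$ as in Section 6. An annotation can impose any regular constraint on rule trees and their tags, by storing the states of a tree automaton in predicate names.

### Reduction to the garbage-free case

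Take the annotation of ψ whose rule trees are the $DP^mE$, with the red cells of the copies marked in their tags. We thread one linked list through the marked cells and another through the unmarked cells.

Give every cell one new field. For each list, give every non-start predicate two new parameters *in* and *out*. In a rule with spatial atoms $\beta_1,\dots,\beta_j$, add for each list new variables $z_0,\dots,z_j$. Except in start rules, add the equations $\mathit{in}=z_0$ and $z_j=\mathit{out}$. Then:

- a predicate atom $\beta_i$ receives the arguments $z_{i-1},z_i$;
- a points-to atom $\beta_i$ belonging to the list receives the field $z_i$, and its address is equated with $z_{i-1}$;
- for any other points-to atom $\beta_i$, add $z_{i-1}=z_i$.

The result is a garbage-free refinement of ψ. Each $t_m$ extends to a derivation of it in which no new pointer joins a marked cell to an unmarked one. So it is not cut-bounded. Since refinement is transitive, it suffices to treat a garbage-free ψ and its annotations.

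### Writing two words on a heap

The relation $\ell_i=\ell'_j$ defines a partial injection on the argument positions of $P$. Some power of it is idempotent, and hence a partial identity. Replacing $P$ by that power, we may assume that $\ell_i=\ell'_j$ implies $i=j$.

Call a location *fixed* if it is named or is such a common argument $\ell_i=\ell'_i$. The pump allocates no fixed location, since $t_2$ would then allocate it twice.

For $m\ge1$, divide $t_{m+2}$ into the $m$ *middle* copies of $P$ and the *frame*, which consists of the top part $DP$ and the bottom part $PE$. An unnamed location that occurs in a middle copy and also in $D$ or $E$ passes through a whole copy, so it is fixed. This has two consequences.

- No value of a constant or of a root variable is allocated in a middle copy. As ψ is garbage-free, every cell is reachable from a frame cell.
- A grey, non-fixed location of a middle copy is allocated nowhere.

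Replace all these grey, non-fixed locations by one new location $d$. Since ψ is restricted, the result is still a derivation from ψ.

Let Σ be a finite alphabet and $x,y\in\Sigma^m$. Define $h(x,y)$ by extending the tags in the heap of this derivation. Red cells of the $i$-th middle copy receive $x_i$, and blue ones receive $y_i$. Each frame cell receives a unique mark giving its position in the frame.

Regard $(x,y)$ as a word over $\Sigma\times\Sigma$. For a regular language $L\subseteq(\Sigma\times\Sigma)^+$, let $\psi_L$ be the annotation whose rule trees are the $DP^{m+2}E$, tagged in this way by words of $L$.

**Lemma 6.** *$(s,h(x,y))\models\psi_L$ if and only if $(x,y)\in L$.*

*Proof.* The derivation just constructed proves sufficiency.

Conversely, suppose a derivation of $h(x,y)$ uses the word $(x',y')\in L$. Counting cells shows that this word has length $m$. By (G), the derivation is the image under some γ of $t_{m+2}$, tagged by $(x',y')$.

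The unique marks force γ to fix the addresses of frame cells. Suppose γ fixes an address ℓ, and the $j$-th field of that cell in $t_{m+2}$ is an allocated location ℓ′. The same field in $h(x,y)$ equals both ℓ′ and $\gamma(\ell')$, so γ fixes ℓ′.

By reachability, γ fixes all addresses. Every middle copy has cells of both colours, so comparing tags gives $(x',y')=(x,y)$. ∎

### The antecedent

Let $\bar r_i$ and $\bar b_i$, for $0\le i\le m$, list the non-fixed red and blue arguments at the successive interfaces of the middle copies. By the choice of the power of $P$, all these tuples are disjoint.

By condition 3 and the identification with $d$, red and blue middle cells share only fixed locations and $d$. The same holds for the top and bottom parts of the frame. Hence $h(x,y)$ is the generic model of
$$F(\bar r_0,\bar b_0,\bar r_m,\bar b_m)\ *\ \mathop{\ast}_{i=1}^m\bigl(R_{x_i}(\bar r_{i-1},\bar r_i)*B_{y_i}(\bar b_{i-1},\bar b_i)\bigr).$$

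Here $F$ lists the frame cells, while $R_a$ and $B_a$ list the red and blue cells of one copy, with letter $a$. Each is defined by one rule independent of $m$, with its private locations existential. The unnamed fixed locations and $d$ are further parameters, common to all predicates and suppressed in the notation.

Define φ by these rules and, for all $a\in\Sigma$,
$$\begin{aligned}
W(\bar r,\bar r',\bar b,\bar b')&\Leftarrow R_a(\bar r,\bar r')*B_a(\bar b,\bar b'),\\
W(\bar r,\bar r',\bar b,\bar b')&\Leftarrow R_a(\bar r,\bar r'')*B_a(\bar b,\bar b'')*W(\bar r'',\bar r',\bar b'',\bar b'),\\
\varphi&\Leftarrow F(\bar r_0,\bar b_0,\bar r_2,\bar b_2)*W(\bar r_0,\bar r_1,\bar b_1,\bar b_2)*W(\bar r_1,\bar r_2,\bar b_0,\bar b_1).
\end{aligned}$$

Add to the start rule the equations and disequations between constants that hold in $s$. In every rule, require the existential variables to differ from all constants.

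Then φ is saturated. Up to renaming, its generic models are exactly the heaps $h(uv,vu)$ with $u,v\in\Sigma^+$. By Lemmas 2 and 6,
$$\varphi\models\psi_L\iff (uv,vu)\in L\text{ for all }u,v\in\Sigma^+.\tag{2}$$

### Encoding the halting problem

Take a deterministic Turing machine whose initial state is not halting and is never re-entered. Let $L_0$ consist of the pairs
$$(c_0\#\cdots c_T\#,\ \ c'_0\#\cdots c'_T\#)$$
of sequences of configurations such that:

- $|c_i|=|c'_i|$ for all $i$;
- $c_0$ is the initial configuration on a blank tape of some length, and $c_T$ is halting;
- $c'_i$ is the successor of $c_i$ for all $i<T$.

This language is regular over $\Sigma\times\Sigma$.

If the machine halts, pad its configurations to a common length. Taking $u=c_0\#$ and $v=c_1\#\cdots c_T\#$ gives $(uv,vu)\in L_0$.

Conversely, let $(uv,vu)\in L_0$ with $u,v$ nonempty. Then $u$ ends in $\#$. So for some $j$ with $1\le j\le T$ we have $c'_i=c_{i+j}$, with indices modulo $T+1$. The sequence $0,j,2j,\dots$ eventually returns to $0$. Since $c_0$ is not a successor, the sequence visits $T$ before it returns. Until then it follows the computation, so the machine halts.

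Let $L$ be the complement of $L_0$. By (2), $\varphi\models\psi_L$ holds exactly when the machine does not halt. ∎

## 8. The lower bound in Theorem A

By [6], every language in 4EXPTIME is accepted by an alternating machine in space $2^m$, where $m=2^{2^\nu}$ and ν is polynomial in the input length. We may assume that each configuration has at most two successors.

We represent labelled trees by heaps, with tags as letters and fields pointing to children. The root is a constant $r$.

**Long segments.** Define
$$\begin{aligned}
\mathit{Eq}_0(x,y,x',y')&\Leftarrow x\mapsto_b(y)*x'\mapsto_b(y')\qquad\text{for each bit }b,\\
\mathit{Eq}_{i+1}(x,y,x',y')&\Leftarrow \mathit{Eq}_i(x,z,x',z')*\mathit{Eq}_i(z,y,z',y').
\end{aligned}$$

Store the index $i\le2^\nu$ in binary in $\nu+1$ extra parameters, using constants $\mathbf 0$ and $\mathbf 1$. For each possible position of the lowest 1, one rule tests that pattern by equations and passes on the decremented tuple. All start rules will contain $\mathbf 0\ne\mathbf 1$.

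This gives a polynomial-size definition of $\mathit{Eq}=\mathit{Eq}_{2^\nu}$, which describes two paths carrying the same $m$ bits. In the same way, define $\mathit{Seg}_\Gamma(x,y)$ to describe one path of $m$ letters from a set Γ.

**The antecedent.** A configuration is encoded as a path $e_0b_0e_1b_1\cdots e_jb_j\#$. Each $b_i$ is an $m$-bit *counter*, written with the least significant bit first. Each *entry* $e_i$ is a letter recording a window of three tape squares, including the state if the head is there, and the transition that produced the configuration. The letter $\#$ has zero, one or two children, which begin further configurations.

Using $\mathit{Seg}$ for the counters, φ generates all finite trees of this form, with arbitrary entries, counter values and numbers of entries.

**The consequent.** Such a tree encodes an accepting computation exactly when it has none of the following defects. We let ψ be their disjunction.

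1. *A regular defect.* This is any of the following:
   - within a configuration, the windows do not overlap correctly, or the recorded transitions differ;
   - a first counter is not all zeros, a last counter is not all ones, or another counter is all ones;
   - the root configuration is not initial, or a leaf configuration is not accepting;
   - the transitions recorded in the children of a configuration are not those required by its state and scanned symbol.

   A nondeterministic tree automaton of polynomial size recognizes these defects.

2. *A wrong increment.* Corresponding bits of consecutive counters in a configuration are separated by exactly $m$ letters, none of them $\#$. A bit must flip exactly when all earlier bits of its counter are 1. So this defect is a disjunction of formulas
$$T_1(r,x)*\mathit{Seg}_\Gamma(x,y)*T_2(y),$$
where Γ consists of the bits and entries. Here $T_1$ describes the tree contexts whose hole follows a bit calling for the value $b$ in the next counter. The predicate $T_2$ describes the trees that start with the bit $1-b$.

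3. *A wrong tape symbol.* Two entries have equal counters and lie in a configuration and one of its children, but the middle square of the second does not follow from the window of the first and the child's transition. This is a disjunction, over incompatible pairs $(e,e')$ of entries, of
$$T_1(r,x)*T_2(y,x')*T_3(y')*\mathit{Eq}(x,y,x',y').$$
Here $T_1$ describes the contexts whose hole follows $e$. The predicate $T_2$ describes the contexts whose path to the hole contains exactly one $\#$ and ends in $e'$. The predicate $T_3$ describes all trees.

The regular sets of trees and contexts used above have progressing, connected rules, one for each automaton transition. The construction takes polynomial time, and φ ⊨ ψ holds exactly when the machine rejects.

The only disequation in ψ is $\mathbf 0\ne\mathbf 1$, so ψ is restricted. This disequation also ensures that the $\mathit{Eq}$ or $\mathit{Seg}$ subtree of a derivation has $O(m)$ edges. Delete all these edges and treat the remaining rules as in the safe case of Section 5. This gives $f_\psi(k)\le k+O(m+w)$, so ψ is cut-bounded.

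Since 4EXPTIME is closed under complement, Theorem A follows. ∎
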